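\documentclass[english,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{cite}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Tc}{T_{\mathrm{count}}}
\newcommand{\suc}{\mathrm{suc}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\allowdisplaybreaks

\begin{document}
\title{Optimal Constants and a Phase Transition for\\ Adaptive Sparsity-Constrained Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Group testing seeks the $d$ defective members of a population of $n$ items by means of pooled tests. We study the adaptive problem in which no item may join more than $\gamma$ tests. The best known algorithm uses $\gamma d(n/d)^{1/\gamma}$ tests, while the counting bound requires only $e^{-1+1/\gamma}$ times as many. We determine when the counting bound is attainable. For $\gamma\to\infty$, we attain it with zero error probability, which closes the factor $e$ gap of Tan and Scarlett. For every constant $\gamma\ge2$, there is a phase transition. The bound is attained with vanishing error probability when $d\to\infty$ and $d\ll n^{(\gamma-1)/(2\gamma-1)}$. When $n^{(\gamma-1)/(2\gamma-1)}\ll d\ll n$, every algorithm needs more tests by a constant factor, and zero-error algorithms do so at all sublinear sparsities with $d\to\infty$. For $\gamma=2$, we also find the exact constant for zero error, and for small error when $d\gg\sqrt n$.
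\end{abstract}

\section{Introduction}

Group testing is the task of finding $d$ defective items among $n$ by testing pools, where a pool is positive exactly when it contains a defective. The problem arose in blood screening \cite{Dor43} and has since found many other uses \cite{Ald19}. A physical sample can be divided only so many times, and Gandikota \emph{et al.} \cite{Gan19} modeled this by allowing each item to join at most $\gamma$ tests.

Tan and Scarlett \cite{Tan20} located the optimal number of adaptive tests in this model within a factor of about $e$, and left the optimal constants open. The lower end of their range is a counting bound. The aim of this paper is to decide whether that bound can always be attained. The answer is yes if $\gamma$ grows. If $\gamma$ is constant, it is yes below a sharp sparsity threshold and no above it.

\subsection{Problem Setup}

The defective set $\D$ is uniform among the $d$-subsets of $\{1,\dots,n\}$, where $d$ is known and $d=o(n)$. An \emph{adaptive algorithm} chooses each pool after seeing the earlier outcomes, and finally outputs an estimate of $\D$. It performs at most $T$ tests and places each item in at most $\gamma$ of them. Both limits apply to every execution. We write $\PP(\suc)$ for the probability that the estimate equals $\D$, and say that the algorithm has \emph{zero error} if $\PP(\suc)=1$.

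The following quantities are used throughout:
\begin{equation}
L=\Big(\frac nd\Big)^{1/\gamma},\qquad q=e^{1-1/\gamma},\qquad \Tc=\frac{\gamma dL}{q},\qquad B(t,j)=\sum_{i=0}^{j}\binom ti .
\end{equation}
The regime considered in \cite{Tan20} is $\gamma=o(\log\frac nd)$, or equivalently $L\to\infty$.

\subsection{Related Work}

Our starting point is the following pair of results. The first adapts the counting argument of \cite{Bal13}.

\begin{theorem}\textup{\cite[Thm.~5]{Tan20}}\label{thm:count}
Every adaptive algorithm satisfies $\PP(\suc)\le B(T,\gamma d)/\binom nd$.
\end{theorem}

\begin{theorem}\textup{\cite[Thm.~7]{Tan20}}\label{thm:split}
If $L\to\infty$, there is a zero-error algorithm with $T\le(1+o(1))\gamma dL$.
\end{theorem}

Suppose that $d\to\infty$ and $L\to\infty$. Then $\binom nd=(en/d)^de^{-o(d)}$, while $B(T,\gamma d)\le(\frac{eT}{\gamma d})^{\gamma d}$ for $T\ge\gamma d$. Theorem~\ref{thm:count} therefore gives, for each fixed $\epsilon>0$,
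\begin{equation}\label{eq:count}
T\le(1-\epsilon)\Tc\quad\Longrightarrow\quad\PP(\suc)\to0 .
\end{equation}
The two bounds differ by the factor $q$, which tends to $e$ as $\gamma$ grows. The gap persists in the later work of Gebhard \emph{et al.} \cite{Geb22}, and we know of no published improvement.

A related constraint limits only the total number of positive tests. There, De Bonis \cite{DeB16} obtained bounds with a similar constant-factor gap. Damaschke \cite{Dam16} made the constant optimal in the limit, using a search for one defective with pools of decreasing size. We use a search of this kind in Section~\ref{sec:grow}, and, as in Hwang's algorithm \cite{Hwa72}, we return the items that it skips for later testing. The new difficulty is that these items have already spent part of their budget.

Two further ideas in our proofs have precedents in non-adaptive testing. The overlapping routes of Section~\ref{sec:const}, which start from a small seed, resemble spatial coupling \cite{Coj21}. Our ``twins'' are an adaptive counterpart of the disguised items used in \cite{Ald19b,Coj21,Geb22}.

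\subsection{Overview of the Paper}

Our contributions are organized as follows:
\begin{itemize}
\item Section~\ref{sec:grow} treats $\gamma\to\infty$. A deterministic zero-error algorithm matches the counting bound (Theorem~\ref{thm:grow}). It saves a factor $e$ over Theorem~\ref{thm:split}, and it also covers $\gamma=\Omega(\log\frac nd)$.
\item Section~\ref{sec:const} treats constant $\gamma\ge2$. We attain $\Tc$ with vanishing error probability when $d\ll L^{\gamma-1}$ (Theorem~\ref{thm:sparse}). We show that this is impossible when $d\gg L^{\gamma-1}$, and impossible with zero error on either side of the threshold (Theorem~\ref{thm:gap}). For $\gamma=2$, we identify regimes in which Theorem~\ref{thm:split} is exactly optimal (Theorem~\ref{thm:two}).
\end{itemize}
The cases that remain open are listed in Section~\ref{sec:concl}.

{\bf Notation.} Logarithms are natural unless a base is shown. We write $H_2$ for binary entropy, $D(\cdot\|\cdot)$ for binary relative entropy, $x^+=\max\{x,0\}$, and $f\ll g$ for $f=o(g)$.

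\section{The Regime of Growing $\gamma$}\label{sec:grow}

In this section, we find the optimal number of tests when $\gamma\to\infty$.

\subsection{Optimal Number of Tests}

Let $\tau$ be the least integer with $B(\tau,\gamma)\ge n/d$.

\begin{theorem}\label{thm:grow}
\emph{(Growing $\gamma$)} Suppose that $\gamma\to\infty$ and $d=o(n)$, and that $d\to\infty$ or $L\to\infty$. Then there is a deterministic zero-error algorithm with $T\le(1+o(1))d\tau$. Conversely, $T\le(1-\epsilon)d\tau$ with fixed $\epsilon>0$ implies $\PP(\suc)\to0$.
\end{theorem}
\begin{proof}See Section~\ref{sec:pfgrow}.\end{proof}

\emph{Comparisons:} If $L\to\infty$, then $\tau\sim\gamma L/e$, so the optimal number of tests is
\[
(1+o(1))\,e^{-1}\gamma d\Big(\frac nd\Big)^{1/\gamma}.
\]
If $\gamma\ge\frac12\log_2\frac nd$, then $\tau\sim\log_2\frac nd$, as in the unconstrained problem. The theorem interpolates between these two cases.

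\subsection{Proof of Theorem \ref{thm:grow} (Growing $\gamma$)}\label{sec:pfgrow}

\paragraph{Converse}
Let $F(t,j)=tH_2(\min\{j/t,\frac12\})$. Then $B(t,j)\le e^{F(t,j)}$ and $F(dt,dj)=dF(t,j)$. We also have $B(t,\gamma)\ge e^{F(t,\gamma)}/\sqrt{8\gamma}$ for $\gamma\le t/2$ \cite[Sec.~4.7]{Ash90}, and $B(t,\gamma)\ge2^{t-1}$ otherwise. With $\kappa=\min\{\gamma,\tau\}\to\infty$, this gives $\log\frac nd\ge F(\tau-1,\gamma)-O(\log\kappa)$.

Since $\partial F(t,\gamma)/\partial t\ge\min\{\gamma/t,\frac12\}$, it follows that $F((1-\epsilon)\tau,\gamma)\le\log\frac nd-\Omega(\kappa)$. Theorem~\ref{thm:count} and $\binom nd\ge(n/d)^d$ now give $\PP(\suc)\le e^{-\Omega(\kappa d)}$.

\paragraph{The Algorithm}
We may assume that $\gamma\le\gamma':=\lfloor\frac12\log_2\frac nd\rfloor$. Indeed, $B(2\gamma'+4,\gamma')\ge2^{2\gamma'+2}\ge n/d$ for large $n$, and always $\tau\ge\log_2\frac nd$. So lowering $\gamma$ to $\gamma'$ changes $\tau$ by at most $4$. In particular, we now have $\tau\ge2\gamma$.

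Fix $0<\eta\le10^{-3}$, and set
\[
J=\lceil\eta^2\gamma\rceil,\quad r=\Big\lfloor\frac{\eta\tau}{J}\Big\rfloor,\quad R=\Big\lfloor\frac{\tau}{2J}\Big\rfloor,\quad h=\Big\lfloor\frac{\eta\tau}{\gamma}\Big\rfloor,\quad b_k=\tau+(\gamma-k)h .
\]
For large $n$, we have $r\ge4\tau/\gamma$, $2\tau\le5JR$ and $e^5r/R\le\frac12$. Define
\[
s_k=R^{k-1}\quad(1\le k\le2J),\qquad s_k=r^J\binom{b_k}{k-1-J}\quad(2J<k\le\gamma).
\]
We use the splitting routine of \cite{Tan20}: given a positive set of at most $r^j$ items, repeatedly divide each positive part into $r$ parts and test them. After $j$ rounds of this \emph{$r$-ary splitting}, all defectives in the set are known, at a cost of at most $rj$ tests each.

An item of \emph{class} $k$ can still join $k$ tests, and all items begin in class $\gamma$. For $k=\gamma,\dots,1$ in turn, divide class $k$ into groups of size $s_k$, of which one may be smaller. Test each group and discard the negative ones. If $k\le2J$, resolve each positive group by $k-1$ rounds of $R$-ary splitting. If $k>2J$, apply Algorithm~\ref{alg:search} to each positive group.

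\begin{algorithm}[t]
\begin{algorithmic}[1]
\STATE Set $(t,j)\leftarrow(b_k,k-1-J)$, and cut the group into at most $\binom tj$ cells of size at most $r^J$
\WHILE{more than one cell remains}
\STATE Test the union of the first $\binom{t-1}{j-1}$ cells (all cells, if there are fewer)
\STATE If negative, discard the tested cells and set $t\leftarrow t-1$
\STATE If positive, return the untested cells to class $j+J$ and set $(t,j)\leftarrow(t-1,j-1)$
\ENDWHILE
\STATE Resolve the remaining cell by $J$ rounds of $r$-ary splitting
\end{algorithmic}
\caption{Search of a positive group of class $k>2J$\label{alg:search}}
\end{algorithm}

By Pascal's rule, at most $\binom tj$ cells remain in state $(t,j)$. They contain a defective, and their items can join $j+J$ more tests. Hence the algorithm respects the constraint and has zero error. Every search finds a new defective, so there are at most $d$ searches. Apart from the initial group tests, each defective costs at most $b_k+rJ\le(1+2\eta)\tau$ tests.

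\paragraph{Counting the Group Tests}
Charge $1/s_i$ to an item whenever it enters class $i$. The number of group tests is at most $\gamma$ plus the total charge.

First consider the initial charge $n/s_\gamma$. Since $\binom\tau\gamma\ge\frac{n}{d(\gamma+1)}$ and $\binom\tau\gamma\le(\frac{2\tau}{\gamma})^{J+1}\binom{\tau}{\gamma-1-J}$, we have $n/s_\gamma\le2^{2-J}d\tau=o(d\tau)$.

Next, a search in class $k$ returns items to each class $i\in(J,k)$ at most once. It does so after $k-1-i$ positive tests, so it returns at most $r^J\binom{t'}{i-J}$ items, where $t'=b_k-(k-i)$. For $i>2J$, we use $b_i\le2\tau$ and $b_i-t'=(k-i)(h+1)\ge(k-i)\eta\tau/\gamma$ to bound the charge by
\[
\binom{t'}{i-J}\Big/\binom{b_i}{i-J-1}\le\frac{b_i}{i-J}\Big(\frac{t'}{b_i}\Big)^{i-J}\le\frac{2\tau}{J}\,e^{-\eta^3(k-i)/2}.
\]
For $J<i\le2J$, the charge is at most
\[
\frac{r^J(5JR)^{i-J}}{(i-J)!\,R^{i-1}}\le R\Big(\frac{e^5r}{R}\Big)^J\le R\,2^{-J}.
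\]
Summing over $i$, one search creates a charge of at most $4\tau/(\eta^3J)+\tau2^{-J}=o(\tau)$.

Altogether, $T\le(1+2\eta+o(1))d\tau+\gamma$. If $d\to\infty$, then $\gamma\le\tau/2=o(d\tau)$. If $L\to\infty$, then $\gamma\le e\tau/L=o(\tau)$. Letting $\eta\to0$ slowly completes the proof.

\section{The Regime of Constant $\gamma$}\label{sec:const}

In this section, $\gamma\ge2$ is fixed, so that $L\to\infty$, and we assume that $d\to\infty$.

\subsection{Achievability in the Sparse Phase}

\begin{theorem}\label{thm:sparse}
\emph{(Attaining the Counting Bound)} If $d\ll L^{\gamma-1}$, there is an algorithm with $T\le(1+o(1))\Tc$ and $\PP(\suc)\to1$.
\end{theorem}
\begin{proof}See Section~\ref{sec:pfsparse}.\end{proof}

To meet the counting bound, nearly every test must be positive with conditional probability close to $q/L$. Splitting algorithms fall short because the last few members of a positive group are too likely to be defective. We instead mix items at different stages. A typical pool holds one item taking its final test, together with many items taking earlier ones. If the pool is positive and none of the latter turns out to be responsible, the former is identified by elimination. Resolving the newest pools first keeps this explanation available for as long as it is needed.

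\emph{Comparisons:} The coefficient of $dL$ falls from $2$ to $1.213\ldots$ for $\gamma=2$, and from $3$ to $1.540\ldots$ for $\gamma=3$. By \eqref{eq:count}, these values are optimal.

\subsection{Converse Bounds Beyond Counting}

\begin{theorem}\label{thm:gap}
\emph{(Strict Gap)} There is a constant $\epsilon_\gamma>0$, depending only on $\gamma$, such that the following hold whenever $T\le(1+\epsilon_\gamma)\Tc$:
\begin{enumerate}
\item For large $n$, no algorithm has zero error.
\item If $d\gg L^{\gamma-1}$, every algorithm has $\PP(\suc)\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}See Section~\ref{sec:pfgap}.\end{proof}

The condition $d\ll L^{\gamma-1}$ is equivalent to $d\ll n^{(\gamma-1)/(2\gamma-1)}$, so we obtain the following.

\begin{corollary}
\emph{(Phase Transition)} Let $d=\Theta(n^\theta)$ with $\theta\in(0,1)$. Then $(1+o(1))\Tc$ tests suffice for vanishing error probability if $\theta<\frac{\gamma-1}{2\gamma-1}$, and do not suffice if $\theta>\frac{\gamma-1}{2\gamma-1}$.
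\end{corollary}

Theorem~\ref{thm:grow} forces $\epsilon_\gamma\to0$ as $\gamma\to\infty$. For $\gamma=2$, on the other hand, the gap can be as large as Theorem~\ref{thm:split} allows.

\begin{theorem}\label{thm:two}
\emph{(Two Tests per Item)} Let $\gamma=2$ and $T\le(2-\epsilon)\sqrt{nd}$ for fixed $\epsilon>0$. For large $n$, no algorithm has zero error. If $d\gg\sqrt n$, every algorithm has $\PP(\suc)\to0$.
\end{theorem}
\begin{proof}See Section~\ref{sec:pftwo}.\end{proof}

\subsection{Preliminary Definitions and Results}

\paragraph{Schedules}
Our algorithm follows a finite plan that does not depend on $n$.

\begin{definition}
A \emph{schedule} is a finite rooted ordered tree that begins with a path of $\gamma-1$ nodes, the \emph{stem}, and in which all other nodes descend from the last stem node. Each node $u$ has a \emph{size} $t_u>0$. Each non-stem node $v$ has a \emph{route} $R_v$ of \emph{mass} $x_v>0$, consisting of $v$ and its $\gamma-1$ nearest ancestors.

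In a depth-first traversal, a node is \emph{opened} when first reached and \emph{closed} when its subtree is finished. The route $R_v$ closes with $v$. Let $A_u(v)$ be the total mass of the routes through $u$ that are not closed when $v$ is opened. The schedule is \emph{feasible} if every non-stem node $v$ satisfies
\begin{equation}\label{eq:feas}
x_v\prod_{u\in R_v\setminus\{v\}}\frac{A_u(v)}{t_u}\le t_v .
\end{equation}
Its \emph{cost} is $\sum_ut_u/\sum_vx_v$.
\end{definition}

A node $u$ will stand for $t_udL$ tests, and a route $R_v$ for a fraction $x_v$ of the items. Condition \eqref{eq:feas} will allow the items that need a final test at $v$ to be placed in distinct pools.

\begin{lemma}\label{lem:sched}
For every $\epsilon>0$, there is a feasible schedule of cost at most $(1+\epsilon)\gamma/q$.
\end{lemma}
\begin{proof}
Let $K$ be a large integer and $\delta=1/K$. Implied constants depend only on $\gamma$.

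\emph{Construction.} The last stem node has a single child $o$, which we assign depth $0$. The stem nodes and $o$ have size $1$ and \emph{label} $y_u=q$. For a non-stem node $v$, let $R_v'$ consist of the last $\gamma-1$ nodes of $R_v$, and put
\[
z_v=\prod_{c\in R'_v}y_c^{-1},\qquad x_v=z_vt_v .
\]
We \emph{grow} nodes recursively, starting from $o$. A node of depth $K$ is a leaf. To grow any other node $v$, set $y=q$ and repeat the following while $y\ge z_v+q\delta$:
\begin{itemize}
\item Append a child $c$ with $t_c=\delta t_v$ and $y_c=y$, and grow $c$.
\item Decrease $y$ by $\ell_c/t_v$, where $\ell_c$ is the total mass of the routes containing both $v$ and $c$.
\end{itemize}

We have $z_o=q^{1-\gamma}$. For a child $c$ of $v$, we have $z_v\le y_c\le q$ and $z_c=z_vy_u/y_c\le y_u$, where $u$ is the first node of $R'_v$. By induction, all $y_c$ and $z_c$ lie in $[q^{1-\gamma},q]$. Each decrement is at least $x_c/t_v\ge\delta q^{1-\gamma}$, so the tree is finite.

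Let $N_v$ be the total mass of the routes through $v$. We claim that $N_v\le qt_v$ for every non-stem node $v$. This holds at depth $K$. If it holds for the children of $v$, then each decrement is at most $q\delta$, so the final value $y^*$ of $y$ lies in $[z_v,z_v+q\delta)$. Since $N_v=t_v(z_v+q-y^*)$, we get
\begin{equation}\label{eq:load}
(1-\delta)qt_v\le N_v\le qt_v\qquad\text{for $v$ of depth less than $K$},
\end{equation}
which proves the claim.

\emph{Feasibility.} Let $c$ follow $u$ on $R_v$. If $u$ is not in the stem, then $A_u(v)\le N_u-\sum_{c'}\ell_{c'}\le y_ct_u$, where $c'$ ranges over the earlier siblings of $c$. If $u$ is in the stem, then every route through $u$ contains $o$, so $A_u(v)\le N_o\le q=y_ct_u$. Multiplying these bounds gives \eqref{eq:feas}.

\emph{Cost.} Let $\phi(y)=y\log(y/q)$, so that $\phi'(y)=1+\log(y/q)$. Because $\gamma\log q=\gamma-1$, the definition of $z_v$ gives
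\begin{equation}\label{eq:route}
t_v\phi(z_v)+\sum_{c\in R'_v}x_v\phi'(y_c)=0 .
\end{equation}
Fix a non-stem node $a$, and let $S_a$ be the total size of its subtree. Sum \eqref{eq:route} over the nodes $v$ of this subtree. Charge the first term to $v$, and charge the term indexed by $c$ to the parent of $c$.

A node $u$ of the subtree with depth less than $K$ receives
\[
t_u\Big[\phi(z_u)+\sum_{c\text{ child of }u}\frac{\ell_c}{t_u}\phi'(y_c)\Big]=O(\delta t_u).
\]
Indeed, the sum is a Riemann sum of mesh at most $q\delta$ for $\int_{y^*}^q\phi'=-\phi(y^*)$, and $y^*=z_u+O(\delta)$. A node $u$ of depth $K$ receives $t_u\phi(z_u)\le0$. Let $-\Delta_a$ be the total received by the nodes of depth $K$. Then $\Delta_a$ equals the charge on the proper ancestors of $a$, up to an error $O(\delta S_a)$.

That charge comes from routes through $a$, and $\phi'\le1$ on $(0,q]$, so it is at most $\gamma qt_a$. For $a=o$, all labels involved equal $q$, so it is at least $x_o=q^{1-\gamma}$. With $S=S_o$, we conclude that
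\begin{equation}\label{eq:delta}
\Delta_a\le\gamma qt_a+O(\delta S_a),\qquad\Delta_o\ge q^{1-\gamma}-O(\delta S).
\end{equation}
For each $k\le K$, the quantities $\Delta_a$ at depth $k$ add up to $\Delta_o$. Summing the first bound over all $a$ and using the second gives $Kq^{1-\gamma}\le\gamma qS+O(K\delta S)$. Hence $S=\Omega(K)$.

Finally, $-\phi(z)\ge z(1-z/q)\ge q^{-\gamma}(q-z)$ on $[q^{1-\gamma},q]$. Each route has $\gamma$ nodes, so \eqref{eq:load} and \eqref{eq:delta} yield
\[
\gamma\sum_vx_v\ge(1-\delta)qS-\sum_{u\text{ of depth }K}t_u(q-z_u)\ge(1-\delta)qS-q^\gamma\Delta_o\ge(1-O(1/K))\,qS .
\]
The total size is $S+\gamma-1$, so the cost is at most $(1+O(1/K))\gamma/q$.
\end{proof}

\paragraph{Twins}
For the converse bounds, we fix the best value of the algorithm's internal randomness. We may assume that it obeys both limits on every sequence of outcomes, so that it can be run on a defective set of any size.

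\begin{definition}
An item becomes \emph{critical} when it has joined exactly $\gamma-1$ tests, all positive. Its next test, if any, is its \emph{final test}. A critical item is \emph{lone} if it has a final test and this test contains no other critical item. An item is \emph{uncleared} if it joins no negative test in the entire execution.

Two non-defective items are \emph{twins} if both are uncleared, or if both become critical and have the same final test. Let $M(\D)$ be the largest number of disjoint pairs of twins.
\end{definition}

Group the critical items by their final test, putting those without one in a single group. A group of $k\ge2$ items with $k'$ non-defectives contains $\lfloor k'/2\rfloor$ disjoint twin pairs, and $k\le3\lfloor k'/2\rfloor+2(k-k')$. Therefore
\begin{equation}\label{eq:lone}
\#\{\text{critical items that are not lone}\}\le3M(\D)+2d+1 .
\end{equation}

We will also use a standard fact about sampling. Suppose that a uniformly random $s$-subset of $n'$ items is defective, and that statuses are exposed one at a time in an adaptively chosen order. The fraction $R$ of defectives among the unexposed items is a martingale starting from $R_0=s/n'$. Its variance is at most $R_0/i$ when $i$ items remain. By Kolmogorov's inequality,
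\begin{equation}\label{eq:doob}
\PP\big(|R-R_0|>\delta R_0\text{ at some time with at least $i$ items unexposed}\big)\le\frac1{\delta^2iR_0}.
\end{equation}

\begin{lemma}\label{lem:twins}
\begin{enumerate}
\item If the algorithm has zero error, then every set $\D'$ of size $d-1$ has $M(\D')=0$, and at most $d$ such sets share an outcome vector.
\item If $M\gg n/d$, then $\PP(\suc\text{ and }M(\D)\ge M)\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $x,y$ are twins for $\D'$, then $\D'\cup\{x\}$ and $\D'\cup\{y\}$ produce the same outcomes. So zero error excludes twins, and at most $d$ items are uncleared. Any set producing the same outcomes as $\D'$ consists of uncleared items. This proves the first part.

For the second part, we may assume $M\le n$. Choose $s$ with $n/M\ll s\ll d$. Let $\D_1$ be a uniformly random $s$-subset of $\D$, and let $\D_0=\D\setminus\D_1$. Call a test \emph{masked} if it meets $\D_0$, and call a twin pair masked if all positive tests containing either member are masked. Given $\D$, a twin pair fails to be masked with probability at most $2\gamma s/d=o(1)$. Hence, outside an event of probability $o(1)$, $M(\D)\ge M$ implies that there are $M/2$ disjoint masked twin pairs.

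Now condition on $\D_0$, so that $\D_1$ is uniform among the $s$-subsets of the other items. We expose these items as the algorithm runs, using fixed rules for all choices:
\begin{itemize}
\item Before an unmasked test, pair up as many as possible of its unexposed items for which it is the $\gamma$-th test. Expose these pairs, and then the other unexposed items of the test.
\item After the last test, pair up as many unexposed items as possible and expose them.
\end{itemize}
The exposed statuses determine every outcome. The members of a masked twin pair are eligible for pairing at the same moment, so we form at least as many pairs as there are disjoint masked twin pairs.

Let $J$ be the number of formed pairs with exactly one defective. Exchanging the statuses within such a pair changes neither the outcomes nor the pairs formed. Thus each $\D_1$ lies in an orbit of $2^J$ equally likely sets with the same outcomes, and $\PP(\suc,\,J\ge j)\le2^{-j}$ for every $j$.

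Apply \eqref{eq:doob} with $\delta=\frac12$ and $i=\lfloor M/2\rfloor$, noting that $R_0\to0$ and $MR_0\to\infty$. If $M/2$ pairs are formed, then at least $M/4-1$ of them are begun with at least $i$ items unexposed. As long as $|R-R_0|\le R_0/2$, each pair contains exactly one defective with conditional probability at least $R_0/2$. Comparison with a binomial variable shows that the probability of forming $M/2$ pairs and having $J<j$ tends to zero for each fixed $j$. Letting $j\to\infty$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse} (Attaining the Counting Bound)}\label{sec:pfsparse}

We give a randomized algorithm and analyze it for an arbitrary fixed $\D$ of size $d$. Fix $\epsilon>0$ and a schedule from Lemma~\ref{lem:sched}, scaled so that $\sum_vx_v=1$. Let $h$ be its number of levels. We will choose large constants $a,b,m$ in this order, and we put $g=(a+2\gamma)\gamma^h$. The letter $C$ denotes constants depending only on $\gamma$ and the schedule.

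\paragraph{The Algorithm}
There are $\lfloor d/m\rfloor$ \emph{blocks}, which are treated separately. Let $\mu=d/\lfloor d/m\rfloor\in[m,2m]$. In each block, node $u$ has $M_u=\lceil t_u\mu L\rceil$ \emph{main tests}. Each item independently chooses
\begin{itemize}
\item a uniformly random block;
\item a route, taking $R_v$ with probability $x_v$;
\item a uniformly random main test at each of the first $\gamma-1$ nodes of its route.
\end{itemize}
These $\gamma-1$ tests form its \emph{address}, and it joins all of them. If they are all positive, the item is a \emph{candidate}. Each candidate will receive exactly one more test, and other items receive none.

Within a block, we maintain a $\gamma$-uniform hypergraph $H$ on the positive tests. Its edges are the candidates whose last test was positive and was not an individual test, each identified with its set of tests. The distance between two tests is the fewest edges in a path joining them. A candidate is \emph{crowded} if some test of its address lies in at least $b$ edges, or if two tests of its address are within distance $g$.

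To steer the testing, the algorithm provisionally \emph{declares} certain items, including every item that is positive in an individual test. A test is \emph{explained} if it contains a declared item. The main phase consists of running Algorithm~\ref{alg:visit} at the root of the schedule.

\begin{algorithm}[t]
\begin{algorithmic}[1]
\STATE Call a candidate with route $R_v$ \emph{live} if no test of its address is explained (there are none if $v$ is in the stem)
\STATE By a fixed rule, assign up to $M_v$ live candidates to distinct main tests of $v$ as their \emph{guests}, and test any further live candidates individually
\STATE Perform the main tests of $v$ one at a time; if a guest is crowded when its turn comes, remove it from the test and test it individually
\STATE Call \textsc{Visit} on the children of $v$, in order
\STATE Declare the guest, if there is one, of each positive test of $v$ that is still unexplained
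\end{algorithmic}
\caption{\textsc{Visit}$(v)$\label{alg:visit}}
\end{algorithm}

A \emph{cleanup} phase handles the candidates that were not live. The crowded ones are tested individually. From the others, greedily form groups of size $a$ in which the addresses of different members are at distance greater than $g$. Test these groups one at a time, stopping at the first positive one. Then test all remaining candidates individually.

The number of \emph{collisions} of a set $S$ is $\sum(|S\cap P|-1)^+$, summed over the main tests $P$ of the block. The decoder outputs a set that is consistent with all outcomes in the block and has at most $\gamma-2$ collisions, if one exists.

\paragraph{Uniqueness of the Decoded Set}
First, $H$ has no cycle of length at most $g$, where a cycle is an alternating cyclic sequence of distinct vertices and distinct edges. An edge added in the main phase has a new last vertex. A short cycle through it would therefore join two tests of its address by a short older path, which is impossible as it was not crowded. A short cycle through cleanup edges would contain a short older path, possibly trivial, between address tests of two group members, or between two distinct address tests of one member. The rules of the cleanup exclude both.

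Suppose that $S\ne S'$ are both consistent and both have at most $\gamma-2$ collisions. Every item outside $H$ is in a negative test or was tested individually, so $F=S\triangle S'$ is a set of edges of $H$. Call a main test \emph{doubled} if it contains two items of $S$ or two items of $S'$. There are at most $2(\gamma-2)$ doubled tests.

If a main test lies in exactly one edge $e\in F$, say with $e\in S$, then it contains two items of $S$. This is because it also contains an item of $S'$, and that item is not in $F$.

Consequently, if $e\in F$ was a guest, then either its last test is doubled, or that test belongs to the address of another $f\in F$. In the second case, $f$ is a cleanup edge or a guest at a strictly deeper node. Following such steps from $e$ to $f$, we reach within $h$ steps one of at most $a+2\gamma$ edges that are cleanup edges or have a doubled last test. Each $f$ has at most $\gamma-1$ predecessors. Hence $|F|\le(a+2\gamma)\gamma^h=g$, and $F$ has no cycle.

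If $F$ is a single edge, say in $S$, then its address gives $S$ at least $\gamma-1$ collisions, a contradiction. Otherwise, the hyperforest $F$ has at least $2(\gamma-1)$ vertices of degree one. At most one of them is the positive cleanup test, so at least $2\gamma-3$ tests are doubled, again a contradiction. Thus the block is decoded correctly whenever its defectives have at most $\gamma-2$ collisions.

\paragraph{Probability of Collisions}
Condition on the blocks and routes, and let the block contain $k$ defectives. Reveal the addresses node by node in the order of the traversal. The guests at $v$ are assigned before the address entries at $v$ are revealed, and they occupy distinct tests. So each collision arises from one of at most $\gamma k$ address entries of defectives landing on a test already assigned a defective. Each entry does so with conditional probability at most $Ck/L$. It follows that
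\begin{equation}\label{eq:coll}
\PP(\text{at least $j$ collisions}\mid k)\le(Ck^2/L)^j .
\end{equation}
The variable $k$ is binomial with mean $\mu$, so its moments are bounded for fixed $m$. Taking $j=\gamma-1$ and summing over blocks, the probability of a decoding error is $O(d/L^{\gamma-1})=o(1)$.

\paragraph{Number of Tests}
The main tests number at most $(1+\epsilon)\Tc+O(d)$ in total. It remains to bound the other tests.

The number of items with a given block, route $R_v$ and address is binomial with mean at most
\[
\kappa_v=\frac{x_v\mu^{2-\gamma}L}{\prod_{u\in R_v\setminus\{v\}}t_u}.
\]
There are polynomially many such triples as a function of $L$. By the Chernoff bound, all these counts are at most $(1+1/m)\kappa_v$ with probability $1-o(1)$. The expectations below are restricted to this event, and refer to one block.

A block has at most $\gamma k$ positive main tests. It therefore has at most $C\mu^{2-\gamma}Lk^{\gamma-1}$ candidates, and at most $C\mu^{2-\gamma}Lk^{\gamma-2}$ candidates through any one test. By \eqref{eq:coll} with $j=1$, the case of a collision contributes only $O(1)$ expected tests for fixed $m$.

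Assume now that there is no collision. We claim that only defectives are declared, and that each defective is live at the end of its route and is declared by the time the route closes. This follows by induction on time. A defective is the only defective in each of its main tests, so these stay unexplained until it is declared. It is therefore live, and is declared after an individual test or in step~5. Conversely, a defective whose address includes a test of $v$ has a route ending below $v$, so it is declared before step~5 at $v$. A positive test that is unexplained in that step thus owes its outcome to its guest.

In particular, no cleanup group is positive. Four kinds of test remain to be counted.
\begin{enumerate}
\item \emph{Surplus live candidates.} When $v$ is opened, the number of positive unexplained tests at $u\in R_v\setminus\{v\}$ is at most the number $k_u$ of defectives on routes through $u$ that are not closed. This is binomial with mean $\mu A_u(v)$. The surplus at $v$ is at most
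\[
\mu L\Big(\Big(1+\frac1m\Big)x_v\prod_{u\in R_v\setminus\{v\}}\frac{k_u}{\mu t_u}-t_v\Big)^+ .
\]
As $m\to\infty$, we have $k_u/\mu\to A_u(v)$ in every moment, uniformly in $n$. By \eqref{eq:feas}, the expected total surplus is at most $\xi(m)\mu L$, where $\xi(m)\to0$.
\item \emph{Crowded candidates.} A crowded candidate stays crowded, so we may count at the end of the main phase. Then $H$ has at most $\gamma k$ edges and maximum degree at most $b$. Hence at most $\gamma^2k/b$ tests have degree $b$, and each test is within distance $g$ of at most $(\gamma b)^g$ tests. There are thus at most $C(k^{\gamma-1}/b+(\gamma b)^gk^{\gamma-2})$ crowded addresses. They cost at most $C\mu L/b+C(\gamma b)^gL$ tests in expectation.
\item \emph{Cleanup groups.} Their expected number is at most $C\mu L/a$.
\item \emph{Ungrouped candidates.} A candidate is too close to at most $C(\gamma b)^g\mu^{2-\gamma}Lk^{\gamma-2}$ candidates, and the greedy procedure leaves at most $a$ times this number. They cost at most $Ca(\gamma b)^gL$ tests in expectation.
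\end{enumerate}

\paragraph{Combining the Bounds}
Choose $a$ and $b$ large, and then $m$ large. Summing over the $d/\mu$ blocks, the expected number of non-main tests is at most $\epsilon^2dL$ for large $n$. We abort if there are more than $\epsilon dL$ of them, which by Markov's inequality has probability at most $\epsilon+o(1)$. The resulting algorithm has $T\le(1+O(\epsilon))\Tc$ and error probability at most $\epsilon+o(1)$. Letting $\epsilon\to0$ slowly proves the theorem.

\subsection{Proof of Theorem \ref{thm:gap} (Strict Gap)}\label{sec:pfgap}

The theorem follows from Lemma~\ref{lem:twins} and the next result.

\begin{lemma}\label{lem:key}
There is no sequence of algorithms with $d\to\infty$, $L\to\infty$ and $T\le(1+o(1))\Tc$ admitting families $\mathcal G$ of $d$-sets such that $|\mathcal G|\ge e^{-o(d)}\binom nd$, the members of $\mathcal G$ have distinct outcome vectors, and $\max_{\D\in\mathcal G}M(\D)=o(dL)$.
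\end{lemma}

To deduce the theorem, suppose that it fails for $\epsilon_\gamma=1/j$ for every integer $j$, each time along some sequence of instances. If the first part fails, take one $(d-1)$-set for each outcome vector. By Lemma~\ref{lem:twins}, this family contains a fraction at least $1/d$ of the $(d-1)$-sets, and its members have no twins.

If the second part fails, then $\PP(\suc)\ge\alpha_j>0$ along the sequence. Since $d\gg L^{\gamma-1}$, we can choose $M$ with $n/d\ll M\ll dL$. By Lemma~\ref{lem:twins}, the correctly decoded sets with $M(\D)<M$ eventually form a fraction at least $\alpha_j/2$ of all $d$-sets.

In either case, selecting one instance far enough along the $j$-th sequence, for each $j$, contradicts Lemma~\ref{lem:key}, applied with $d-1$ or $d$ respectively.

We now prove the lemma. Suppose that such a sequence exists. Add empty tests so that exactly $T=(1+o(1))\Tc$ tests are always performed, and let $\D$ be uniform on $\mathcal G$. Let $\mathcal F_t$ be generated by the first $t$ outcomes, let $\lambda_t$ be the conditional probability given $\mathcal F_{t-1}$ that test $t$ is positive, and put $\rho=\gamma d/T\sim q/L$. Constants below depend only on $\gamma$.

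\paragraph{Most Tests Are Regular}
Let $N\le\gamma d$ be the number of positive tests. The outcome vector has entropy $\log|\mathcal G|$, so the chain rule gives
\[
\log|\mathcal G|=TH_2(\rho)-(\gamma d-\E N)\log\frac{1-\rho}{\rho}-\sum_t\E D(\lambda_t\|\rho).
\]
Moreover, $TH_2(\rho)\le\gamma d\log\frac e\rho=d\log\frac{en}d+o(d)\le\log|\mathcal G|+o(d)$. Hence
\begin{equation}\label{eq:kl}
\gamma d-\E N=o(d),\qquad\sum_t\E D(\lambda_t\|\rho)=o(d).
\end{equation}
Call test $t$ \emph{regular} if $\rho/2\le\lambda_t\le2\rho$. Otherwise $D(\lambda_t\|\rho)\ge(\sqrt{\lambda_t}-\sqrt\rho)^2\ge(\lambda_t+\rho)/20$. So in expectation there are $o(T)$ irregular tests, of which $o(d)$ are positive.

An item becomes \emph{complete} when it has joined $\gamma$ tests, all regular and positive. A defective is \emph{good} if it becomes complete and is the only defective in each of its tests. At most $2(\gamma d-N)$ defectives join fewer than $\gamma$ tests or share a test with another defective. By \eqref{eq:kl}, the expected number of defectives that are not good is $o(d)$.

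\paragraph{An Obstruction}
A \emph{slot} is a test containing exactly one critical item. Its \emph{source} is the $(\gamma-1)$-th test of that item. Sources are positive, so there are at most $\gamma d$ of them. A positive test is \emph{barren} if none of its items becomes complete at a later time.

Consider a barren slot all of whose defectives are good. Its defective must become complete in this very test, so it is the critical item of the slot. It is then the only defective in the source. Each source therefore has at most one such slot. Writing $X$ for the number of barren slots that have an earlier barren slot with the same source, we obtain
\begin{equation}\label{eq:X}
\E X=o(d).
\end{equation}
We will contradict this by showing that $\E X=\Omega(d)$.

\paragraph{A Potential Function}
Give an item weight $(2\rho)^{\gamma-j}$ if it has so far joined $j<\gamma$ tests, all regular and positive. Give it weight zero otherwise. Let $\Phi_A(t)$ be the total weight of a set $A$ after test $t$.

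Let $\psi_t$ be the total weight that the items of test $t$ would have after that test if it were regular and positive. This is determined by $\mathcal F_{t-1}$. The first $j$ tests of an item are all regular and positive with probability at most $(2\rho)^j$. Hence $\E\sum_{t\text{ regular}}\lambda_t\psi_t\le\gamma n(2\rho)^\gamma=O(d)$. For every $\Lambda>0$, it follows that
\begin{equation}\label{eq:psi}
\E\,\#\{t\text{ regular}:\psi_t>\Lambda\}=O(T/\Lambda).
\end{equation}

\emph{Claim.} Let $A$ be determined by $\mathcal F_t$, and suppose that $\Phi_A(t)\le\Lambda$. With conditional probability at least $e^{-2\Lambda}/2$, no item of $A$ becomes complete after time $t$ and $\Phi_A$ stays at most $\Lambda+1$.

To see this, for $s\ge t$ let $Z_s=e^{-2\Phi_A(s)}$ if no item of $A$ became complete in $(t,s]$, and let $Z_s=0$ otherwise. Suppose that the next test contains weight $w$ from $A$ and is positive with probability $\lambda$. An irregular test cannot decrease $Z$. For a regular test, there are two cases:
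\begin{itemize}
\item If no item of $A$ can become complete in it, then $Z$ is multiplied on average by $e^{2w}(1-\lambda+\lambda e^{-w/\rho})\ge e^{2w-\lambda w/\rho}\ge1$.
\item Otherwise $w\ge2\rho$, and the average factor is at least $e^{4\rho}(1-2\rho)\ge1$ for large $n$.
\end{itemize}
Thus $Z$ is a submartingale with values in $[0,1]$. Stop it when $\Phi_A$ first exceeds $\Lambda+1$. The probability in the claim is then at least $e^{-2\Lambda}-e^{-2\Lambda-2}$, as required.

\paragraph{The First Barren Slot}
The final tests of good defectives are distinct regular positive tests, each containing a critical item. So the expected number of regular tests containing a critical item is at least $(d-o(d))/(2\rho)$. By \eqref{eq:lone}, only $o(T)$ of these are not slots. The expected number of slots is therefore at least $T/(3\gamma)$.

Let $h=\lfloor T/(12\gamma^2d)\rfloor$. Call a slot \emph{early} if at least $h$ other critical items with the same source are still awaiting their final test. A source has at most $h$ slots that are not early, so the expected number of early slots is at least $T/(4\gamma)$. By \eqref{eq:psi}, there is a constant $\Lambda_1$ such that, in expectation, at least $T/(8\gamma)$ early slots are regular and have $\psi_t\le\Lambda_1$. All of these properties are known before the test is performed.

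Call a positive test $u$ \emph{quiet up to time $s$} if none of its items becomes complete in $(u,s]$ and their total weight stays at most $\Lambda_1+1$ during $[u,s]$. Each of the slots just counted is positive with conditional probability at least $\rho/2$. By the claim, the expected number of early slots that are quiet up to time $T$ is $\Omega(d)$. These slots are barren. By \eqref{eq:X}, the expected number of distinct sources having such a slot is also $\Omega(d)$.

\paragraph{The Second Barren Slot}
Call a slot $t$ \emph{dangerous} if its source has an earlier positive slot $u$ that is quiet up to time $t-1$. Each source found above has $h$ critical items waiting after its quiet early slot, and every lone item among them gives a dangerous slot. By \eqref{eq:lone}, the expected number of dangerous slots is $\Omega(dh)-o(T)=\Omega(T)$. By \eqref{eq:psi}, there is a constant $\Lambda_2$ such that, in expectation, $\Omega(T)$ dangerous slots are regular and have $\psi_t\le\Lambda_2$.

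Such a slot $t$ is positive with conditional probability at least $\rho/2$. Its critical item joins no test between the source and $t$, so it is not in $u$. Hence no item of $u$ becomes complete at time $t$. Apply the claim to the union $A$ of tests $u$ and $t$, for which $\Phi_A(t)\le\Lambda_1+1+\Lambda_2$. With conditional probability $\Omega(1)$, both $u$ and $t$ are barren. Thus $\E X=\Omega(\rho T)=\Omega(d)$. This contradicts \eqref{eq:X} and proves Lemma~\ref{lem:key}.

\subsection{Proof of Theorem \ref{thm:two} (Two Tests per Item)}\label{sec:pftwo}

Here $\sqrt{nd}=dL$. We will show that $T\le(2-\epsilon)dL$ implies $\PP(M(\D)<M)\to0$ for every $M=o(d)$. Applied to a random $(d-1)$-set with $M=1$, this contradicts zero error by Lemma~\ref{lem:twins}. If $d\gg\sqrt n$, we can take $n/d\ll M\ll d$, and the same lemma gives $\PP(\suc)\to0$.

Fix a small $\delta>0$, and let $p=d/n=L^{-2}$. An item is \emph{fresh} in its first test, and a test is \emph{large} if it has at least $\delta L$ fresh items. Cut the fresh items of each large test into \emph{pieces} of size $\lfloor L/\delta\rfloor$, the last of which may be smaller.

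Expose the statuses of fresh items test by test and piece by piece. A piece is \emph{counted} if at least $\delta n$ items are unexposed when it begins, and it is \emph{hit} if it contains a defective. Let $T_1$ be the number of large tests whose first piece is counted. Let $T'$ be the number of these tests that contain a non-defective critical item, a property known from earlier exposures.

By \eqref{eq:doob}, outside an event of probability $o(1)$, each counted piece of size $f$ is hit with conditional probability between $(1-2\delta)fp$ and $2fp$. Apply Chebyshev's inequality to the two martingales associated with the counts below, stopped if these bounds fail. Their variances are $O(d)$ and $O(dL^2)$. With probability $1-o(1)$, we obtain the following:
\begin{enumerate}
\item Of the $T'$ tests above, at least $(1-2\delta)\delta LpT'-o(d)$ are positive.
\item The counted pieces that are hit contain at least $(1-2\delta)p\sum f^2-o(dL)$ items, where the sum is over all counted pieces.
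\end{enumerate}

Suppose also that $M(\D)<M$, so that $o(d)$ non-defectives are uncleared. Each positive test in the first statement leaves a different non-defective uncleared, so $T'=o(dL)$.

Only $o(n)$ items are never tested, and at most $\delta LT\le2\delta n$ items are fresh in tests that are not large. Hence the counted pieces cover at least $(1-4\delta)n$ items. There are at most $U=T_1+2\delta dL$ such pieces. Every item of a hit piece becomes critical. By the second statement and the Cauchy--Schwarz inequality, the number of critical items is at least $(1-O(\delta))(dL)^2/U-o(dL)$.

By \eqref{eq:lone}, all but $O(d)$ critical items are lone and non-defective. Their final tests are distinct, and at most $T'$ of them are among the $T_1$ large tests. Therefore
\[
T\ge U-2\delta dL+(1-O(\delta))\frac{(dL)^2}{U}-o(dL)\ge(2-O(\delta)-o(1))\,dL .
\]
For small $\delta$, this contradicts $T\le(2-\epsilon)dL$, which completes the proof.

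\section{Conclusion}\label{sec:concl}

We have determined when adaptive group testing with $\gamma$-divisible items attains the counting bound. It does so with zero error when $\gamma\to\infty$. For constant $\gamma\ge2$ and $d\to\infty$, it never does so with zero error, and with small error the threshold lies at $d=n^{(\gamma-1)/(2\gamma-1)}$.

For constant $\gamma$, our results do not cover bounded $d$, or small error at the critical order $d=\Theta(L^{\gamma-1})$. Where the counting bound fails, we found the exact constant only for $\gamma=2$, with zero error or with $d\gg\sqrt n$. Finding it in the remaining cases is an open problem.

\end{document}
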